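\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollaries}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Quiver loci of string algebras and $R$-Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

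\begin{abstract}
We extend the Zelevinsky map from type $A$ quivers to all string algebras, of finite or infinite representation type. Each representation variety embeds in an opposite Schubert cell of a type $A$ partial flag variety. Every orbit closure becomes the scheme-theoretic intersection of this cell with an orbit closure of a group $R$, obtained from two parabolic subgroups by identifying one pair of Levi blocks for each independent cycle of the quiver. Closures of families of string and band modules correspond to $R$-Schubert varieties, which are ordinary Schubert varieties when the quiver is a tree.

It follows that these closures are simultaneously compatibly Frobenius split, and that the representation schemes of a string algebra without oriented cycles are reduced. Among monomial algebras, the construction extends no further.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
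\tableofcontents

\section{Introduction}

\subsection{Context and History}
Zelevinsky \cite{Zel} identified the orbit closures of an equioriented type $A$ quiver with Kazhdan--Lusztig varieties, that is, with intersections of Schubert varieties and opposite Schubert cells. Lakshmibai and Magyar \cite{LM} proved that this holds scheme-theoretically. Lusztig \cite{Lu1} found an analogue in affine flag varieties for nilpotent representations of an oriented cycle.

For other orientations in type $A$, Bobi\'nski and Zwara \cite{BZ} reduced the study of singularities to the equioriented case. Kinser and Rajchgot \cite{KR} then constructed a Zelevinsky map for the bipartite orientation. They treated arbitrary orientations up to a product of general linear groups, and deduced that all orbit closures are compatibly Frobenius split. Xu and Zhang \cite{XZ} removed the extra factor. Related constructions, with symmetric varieties as targets, exist for type $D$ \cite{KR2} and for symmetric quivers of finite type \cite{KLR}.

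All of these results concern actions with finitely many orbits. String algebras form a natural larger class. They include the path algebras of types $A$ and $\tilde A$ in every orientation, the gentle algebras, and the algebras $K[x,y]/(xy,x^m,y^n)$. For a gentle algebra, the representation varieties themselves are products of varieties of (possibly circular) complexes, whose geometry and Frobenius splittings are studied in \cite{DS,MT}. Orbit closures are harder. They move in families, whose degenerations are studied by Marquardt \cite{Mar}. Moreover, Zwara \cite{Zw} found a sum of two string modules for the Kronecker quiver whose orbit closure is neither unibranch nor Cohen--Macaulay. So Schubert varieties cannot be the target of a Zelevinsky map in this generality.

The replacement comes from the theory of Lusztig's stable pieces \cite{Lu2} and the double cosets of Lu and Yakimov \cite{LY}. One takes a product of two parabolic subgroups and requires certain Levi components to agree. Sweeping out the closure of a Bruhat cell by the resulting group $R$ gives what we call, following He and Thomsen \cite{HT}, an $R$-Schubert variety. We use a variant in which the identified blocks may also lie in the same parabolic subgroup.

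\subsection{Main results}
Let $A=KQ/I$ be a string algebra with $Q$ connected, and let $\gamma=|Q_1|-|Q_0|+1$ be the number of independent cycles of $Q$. A \textbf{string locus} is the closure of a family of modules with prescribed strings and bands, the band parameters being free. In particular, the orbit closure of any direct sum of string modules is a string locus. Our first result is stated precisely in Theorem \ref{thm:main}.

\begin{thm}
For every dimension vector $\bd$ there are parabolic subgroups $P_\ell,P_r$ of some $\GL_N$, a subgroup $R\subseteq P_\ell\times P_r$ defined by identifying $\gamma$ pairs of diagonal blocks, an opposite Schubert cell $Y$, and a closed immersion
\[
\zeta\colon \rep_A(\bd)\to Y
\]
which identifies each orbit closure with an $R$-orbit closure intersected with $Y$, and each string locus with an $R$-Schubert variety intersected with $Y$. The intersections are scheme-theoretic.
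\end{thm}

When $Q$ is a tree, we have $R=P_\ell\times P_r$ and $N=\sum_z\bd(z)$, and all orbit closures are Kazhdan--Lusztig varieties. Taking $Q$ of type $A$ and $I=0$ recovers the identifications of orbit closures with Kazhdan--Lusztig varieties in \cite{KR,XZ}.

Our second result extends the Frobenius splitting of \cite{KR} and determines its range among monomial algebras (Corollary \ref{cor:split} and Theorem \ref{thm:converse}).

\begin{thm}
In positive characteristic, each representation variety of a string algebra has a Frobenius splitting compatible with all string loci. A finite-dimensional monomial algebra has, for every $\bd$, a splitting compatible with all orbit closures if and only if it is a representation-finite string algebra.
\end{thm}

Theorem \ref{thm:converse} also shows that, in positive characteristic, no other monomial algebra has a Zelevinsky map taking its rank loci to unions of $R$-Schubert varieties.

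\begin{cor}
Let $A=KQ/I$ be a string algebra, in any characteristic.
\begin{enumerate}
\item Unions of string loci, including $\rep_A(\bd)$ itself, are weakly normal, and their scheme-theoretic intersections are reduced. In characteristic $0$ they are Du Bois.
\item If $Q$ has no oriented cycles, the relations of $A$ define a reduced scheme for every $\bd$.
\end{enumerate}
\end{cor}

By Zwara's example, ``weakly normal'' cannot be improved to ``normal''. Remark \ref{rmk:open} records what we do not prove.

\section{Background}
We work over an algebraically closed field $K$. Quivers are finite and connected, with at least one arrow. An arrow $a$ goes from $ta$ to $ha$, and $ba$ denotes the path ``$a$, then $b$''.

\subsection{String algebras}\label{sect:string}
An algebra $A=KQ/I$, not necessarily finite-dimensional, is \textbf{monomial} if $I$ is generated by paths of length at least two. It is a \textbf{string algebra} if in addition:
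\begin{itemize}
\item at most two arrows start, and at most two arrows end, at each vertex;
\item for each arrow $a$, at most one path $ba$ and at most one path $ac$ of length two lie outside $I$.
\end{itemize}
Each arrow has two \textbf{half-arrows}, its head and its tail. At a vertex $z$, the paths of length two outside $I$ give a partial matching between heads and tails. Add dummies to obtain two of each, complete the matching, and pass to the complementary matching. This divides the half-arrows at $z$ into two \textbf{sides}, each containing at most one head and one tail, such that
\begin{equation}\label{eq:side}
ba\in I\quad\text{whenever the head of $a$ and the tail of $b$ lie on the same side.}
\end{equation}
We fix such a division.

A \textbf{string} is a walk in $Q$, using arrows in either direction, which never immediately reverses a step and no part of which is a path in $I$ or the reverse of one. Its \textbf{string module} has a copy of $K$ at each position of the walk and an identity map along each step. A \textbf{band} is a nontrivial closed walk, not a proper power, all of whose powers are strings. A \textbf{band module} of multiplicity $m$ has $K^m$ at each position, an element of $\GL_m$ along one step, and identity maps along the others. Every finite-dimensional module over a string algebra is a direct sum of string and band modules \cite{BR,CB}.

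\subsection{Representation varieties}\label{sect:rep}
Let $\rep_Q(\bd)$ be the affine space of tuples $V=(V_a)$ of $\bd(ha)\times\bd(ta)$ matrices, with the base change action of $\GL(\bd)=\prod_z\GL_{\bd(z)}$. Write $\cO_V$ for the orbit of $V$ and $V_\rho$ for the product of the matrices along a path $\rho$. Let $\rep_A(\bd)$ be the \emph{reduced} closed subscheme on which $V_\rho=0$ for all paths $\rho\in I$.

For a string algebra, a \textbf{family} consists of all points of $\rep_A(\bd)$ isomorphic to a direct sum of prescribed string modules and of band modules with prescribed bands and multiplicities. Finitely many families cover $\rep_A(\bd)$, and their closures are the string loci.

For a monomial algebra, a \textbf{rank locus} is a closed subset of $\rep_A(\bd)$ given by an upper bound on the rank of one matrix of the form
\[
V_\rho,\qquad \begin{pmatrix}V_a\\ V_b\end{pmatrix}\ \ (ta=tb),\qquad\text{or}\qquad \begin{pmatrix}V_a& V_b\end{pmatrix}\ \ (ha=hb).
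\]
In a string or band module, the kernel and the image of a path are sums of the spaces at certain positions, and these positions do not depend on the element of $\GL_m$. So for a string algebra the above ranks are constant on families, and each rank locus is a union of string loci.

\subsection{$R$-Schubert varieties}
The next definition is a group-theoretic form of a bunch of chains \cite{Bon}.

\begin{definition}
A \textbf{flag datum} consists of the following.
\begin{itemize}
\item A finite set $S=\bigsqcup_c S_c$ and vector spaces $E_c=\bigoplus_{s\in S_c}K^{n_s}$, called the \textbf{factors}.
\item Two total orders $<_\ell$ and $<_r$ on each $S_c$.
\item A set of disjoint \textbf{glued} pairs of blocks of equal size. Here a \textbf{block} is a symbol $(s,\ell)$ or $(s,r)$, and its size is $n_s$.
\end{itemize}
We require that the graph on $S$ with one edge for each glued pair is a disjoint union of paths.
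\end{definition}

Put $G=\prod_c\GL(E_c)$, with diagonal torus $T$. We think of $(s,\ell)$ as a block of rows and $(s,r)$ as a block of columns. Let $P_\ell$ and $P_r$ be the block upper triangular subgroups for the two orders. They share the Levi subgroup $L_0=\prod_s\GL_{n_s}$. Denote their unipotent radicals by $U_\ell,U_r$ and the opposite radicals by $U_\ell^-,U_r^-$. An element of $P_\ell\times P_r$ has a diagonal entry in $\GL_{n_s}$ for each block $(s,\ell)$ or $(s,r)$. Define
\[
R=\{(p,q)\in P_\ell\times P_r : \text{glued blocks have equal diagonal entries}\},\qquad Y=U_\ell^-\cap U_r^-.
\]
The group $R$ acts on $G$ by $(p,q)\cdot g=pgq^{-1}$.

Order the basis of each block, using the same order on two glued blocks. This gives Borel subgroups $B_\ell\subseteq P_\ell$ and $B_r\subseteq P_r$. The projection $G\to G/P_r$ maps $Y$ isomorphically onto the opposite Schubert cell $B_\ell^-P_r/P_r$, and we identify the two. For a permutation matrix $v\in G$, the associated \textbf{$R$-Schubert variety} is
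\[
X_v=R\cdot\overline{B_\ell vB_r}\subseteq G .
\]
It is closed, because $R\cap(B_\ell\times B_r)$ is a Borel subgroup of $R$. Reordering the bases conjugates $B_\ell\times B_r$ by an element of $R$, so it does not change the collection of $R$-Schubert varieties. If nothing is glued, $X_v$ is the preimage of a Schubert variety in $G/P_r$.

We need a version of the Kazhdan--Lusztig lemma.

\begin{lemma}\label{lem:slice}
There is a smooth irreducible affine variety $\Gamma$, with a morphism to $R$ sending a base point to $1$, such that the action map $\Gamma\times Y\to G$ is an open immersion. Consequently, for every $R$-stable subset $C\subseteq G$, the scheme-theoretic intersection $\overline C\cap Y$ is reduced and equals $\overline{C\cap Y}$.
\end{lemma}

\begin{proof}
For $m\in L_0$ we construct $(m',m'')\in R\cap(L_0\times L_0)$ with $m'(m'')^{-1}=m$. Each path in the graph on $S$ has an unglued block at one end, and we set the diagonal entry there equal to $1$. The gluing conditions and the equations $m'_s(m''_s)^{-1}=m_s$ then determine the other entries successively, as regular functions of $m$.

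Let $\Gamma=(U_\ell\cap U_r^-)\times L_0\times U_r$, and let $(u,m,u')$ act by
\[
y\mapsto um'y(m'')^{-1}u'=u\cdot m'y(m')^{-1}\cdot m\cdot u'.
\]
The group $L_0$ normalizes $Y$, and multiplication $(U_\ell\cap U_r^-)\times Y\to U_r^-$ is an isomorphism \cite[14.4]{Bor}. So $\Gamma\times Y$ maps isomorphically onto the open set $U_r^-L_0U_r$. The preimage of $C$ is $\Gamma\times(C\cap Y)$. Hence the preimage of the reduced scheme $\overline C$ is the reduced scheme $\Gamma\times\overline{C\cap Y}$. Now restrict to the base point of $\Gamma$.
\end{proof}

\section{Describing orbits using pairs of flags}\label{sect:elementary}
Fix a string algebra $A$ and a dimension vector $\bd$. We first build a flag datum with one factor for each arrow, which we call the \textbf{elementary datum}.

Let $S$ be the set of half-arrows. The factor of an arrow $a$ is $K^{\bd(ta)}\oplus K^{\bd(ha)}$, with the tail preceding the head in both orders. Thus
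\[
\zeta_0\colon\rep_Q(\bd)\to Y,\qquad V\mapsto\left(\begin{pmatrix}1&0\\V_a&1\end{pmatrix}\right)_{a\in Q_1}
\]
is an isomorphism. Write the components of an element of $P_\ell\times P_r$ as
\begin{equation}\label{eq:pq}
p_a=\begin{pmatrix}x'_a&u_a\\0&y_a\end{pmatrix},\qquad q_a=\begin{pmatrix}x_a&u'_a\\0&y'_a\end{pmatrix}.
\end{equation}
We call the blocks carrying $x_a$ and $y_a$ the \textbf{inner} blocks of the tail and the head of $a$. Those carrying $x'_a$ and $y'_a$ are the \textbf{outer} blocks.

Order each side arbitrarily. At a vertex with two nonempty sides, glue together the inner blocks of their first elements. On a side with two elements, glue the outer block of the first to the inner block of the second. This joins the half-arrows at each vertex into a path. We obtain a flag datum with $2|Q_1|-|Q_0|$ glued pairs.

\begin{proposition}\label{prop:orbits}
For $V\in\rep_A(\bd)$ we have $R\cdot\zeta_0(V)\cap Y=\zeta_0(\cO_V)$.
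\end{proposition}

\begin{proof}
Let $W\in\rep_Q(\bd)$. The equation $p\,\zeta_0(V)=\zeta_0(W)\,q$ says that, for all $a$,
\begin{equation}\label{eq:four}
u_a=u'_a,\qquad y_aV_a=W_ax_a,\qquad x'_a=x_a-u_aV_a,\qquad y'_a=y_a-W_au_a .
\end{equation}
If $W=\theta\cdot V$ with $\theta\in\GL(\bd)$, we get a solution in $R$ by taking $u_a=0$, $x_a=x_a'=\theta_{ta}$ and $y_a=y_a'=\theta_{ha}$.

Conversely, take a solution in $R$. Note that \eqref{eq:four} implies $y'_aV_a=W_ax'_a$. Let $\theta_z$ be the common inner entry of the first half-arrows at $z$. We claim that for every arrow $a$,
\begin{equation}\label{eq:claim}
y_aV_a=\theta_{ha}V_a\qquad\text{and}\qquad W_ax_a=W_a\theta_{ta}.
\end{equation}
Each equation concerns one half-arrow, and is trivial if that half-arrow is first on its side. So consider a side at $z$ consisting of the head of $a$ and the tail of $b$. Then $V_bV_a=0$ by \eqref{eq:side}.

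If the tail is first, then $y_a=x'_b=\theta_z-u_bV_b$, so $y_aV_a=\theta_zV_a$. If the head is first, then $x_b=y'_a=\theta_z-W_au_a$, and
\[
W_bW_ax'_a=W_by'_aV_a=W_bx_bV_a=y_bV_bV_a=0.
\]
Hence $W_bW_a=0$ and $W_bx_b=W_b\theta_z$. This proves \eqref{eq:claim}, which together with \eqref{eq:four} gives $W=\theta\cdot V$.
\end{proof}

\section{A Zelevinsky map for string algebras}
In Section \ref{sect:merge} we merge the factors of the elementary datum into one. In Section \ref{sect:perm} we find the permutation attached to a string locus, and in Section \ref{sect:main} we prove the main theorem. The following example shows the outcome.

\begin{example}
For the Kronecker quiver, with arrows $a$ and $b$, the construction gives
\[
\zeta(V)=\begin{pmatrix}1&0&0\\V_a&0&1\\-V_b&1&0\end{pmatrix}.
\]
Rows are listed in the order $<_\ell$ and columns in the order $<_r$. The group $R$ consists of the pairs $(p,q)$ of block upper triangular matrices with $p_{22}=q_{22}$. For $\bd=(1,1)$ the southwest minors of sizes $1$ and $2$ are $-V_b$ and $V_a$, and the gluing makes their ratio, the band parameter, an invariant. For $\bd=(3,3)$, Zwara's example \cite{Zw} becomes a non-normal $R$-Schubert variety in $\GL_9$.
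\end{example}

\subsection{Merging two factors}\label{sect:merge}
The construction here reverses one step of B\'edard's inductive description of stable pieces (see \cite{Lu2}).

Suppose that a glued pair joins two different factors $E_1$ and $E_2$ of a flag datum. Exchanging the two orders on a factor and inverting its matrices preserves $Y$ and the equivalence relation defined by $R$. So we may assume that the pair is $\{(s_1,r),(s_2,\ell)\}$ with $s_i\in S_i$.

Identify $s_1$ and $s_2$ to a single element $s$, and replace $E_1,E_2$ by one factor indexed by $S_1\cup S_2$. Its left order is obtained from $(S_2,<_\ell)$ by substituting $(S_1,<_\ell)$ for $s$. Its right order is obtained from $(S_1,<_r)$ by substituting $(S_2,<_r)$ for $s$. All blocks outside the chosen pair survive, and we keep their gluings. This is again a flag datum, and we denote its groups by $G'$, $R'$, $Y'$ and so on. Define
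\[
\mu\colon G\to G',\qquad (g_1,g_2)\mapsto g_1g_2,
\]
where each $g_i$ is extended by the identity and the other factors are unchanged.

\begin{lemma}\label{lem:merge}
\begin{enumerate}
\item Elements $g,\tilde g\in G$ lie in one $R$-orbit if and only if $\mu(g),\mu(\tilde g)$ lie in one $R'$-orbit.
\item The map $\mu$ restricts to a closed immersion $Y\to Y'$ with image $R'\cdot\mu(G)\cap Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We suppress the other factors. Write $E_i=E_i^-\oplus K^{n_s}\oplus E_i^+$, where $E_i^-$ and $E_i^+$ collect the summands before and after $s$, in the order $<_r$ for $i=1$ and $<_\ell$ for $i=2$. Let $H_\ell\supseteq P'_\ell$ be the block upper triangular group for $(E_2^-,E_1,E_2^+)$, and $H_r\supseteq P_r'$ the one for $(E_1^-,E_2,E_1^+)$. Then $\GL(E_1)\subseteq H_\ell$ and $\GL(E_2)\subseteq H_r$.

(1) The solutions $(p,q)\in H_\ell\times H_r$ of $pg_1g_2=\tilde g_1\tilde g_2q$ are the pairs
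\[
p=\tilde g_1hg_1^{-1},\qquad q=\tilde g_2^{-1}hg_2,\qquad h\in H_\ell\cap H_r .
\]
Let $h_i$ be the submatrix of $h$ with rows and columns in $E_i$. It is invertible and block upper triangular for $(E_i^-,K^{n_s},E_i^+)$, and $h_1,h_2$ have the same $(s,s)$ entry. Every such pair $h_1,h_2$ occurs, since we may take the remaining entries of $h$ to be zero.

The diagonal entries of $p$ on $E_2^\pm$ are those of $h_2$, and its diagonal entry on $E_1$ is $p_1=\tilde g_1h_1g_1^{-1}$. So $p\in P'_\ell$ if and only if $p_1$ and $h_2$ are block upper triangular for $<_\ell$. Likewise, $q\in P_r'$ if and only if $h_1$ and $q_2=\tilde g_2^{-1}h_2g_2$ are block upper triangular for $<_r$. In that case $(p,q)$ and $((p_1,h_2),(h_1,q_2))$ have the same diagonal entry at every surviving block. The latter element carries $g$ to $\tilde g$, and the equality of the $(s,s)$ entries of $h_1$ and $h_2$ is the gluing condition that was removed. This proves (1).

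(2) Write $Y=Y_1\times Y_2$. The new orders restrict to the old ones on each $S_i$, so $Y_1Y_2\subseteq Y'$. For $y_i\in Y_i$, the submatrix of $y_1y_2$ on $E_i$ is $y_i$. Thus $\mu|_Y$ has a left inverse and is a closed immersion.

The free entries of $Y'$ which belong to neither $Y_1$ nor $Y_2$ are the maps $E_1^-\to E_2^+$ and $E_2^-\to E_1^+$. They form a subgroup $Y_3$, and $Y'=Y_1Y_3Y_2$ by \cite[14.4]{Bor}. Suppose that $y_1y_3y_2$ lies in $R'\cdot\mu(G)\subseteq H_\ell H_r$. Then $y_3\in H_\ell H_r$. Every $g\in H_\ell H_r$ satisfies
\[
gE_1^-\subseteq E_2^-\oplus E_1,\qquad g^{-1}E_2^-\subseteq E_1^-\oplus E_2 .
\]
Since $(y_3-1)^2=0$, these two conditions force $y_3=1$.
\end{proof}

\subsection{A Zelevinsky permutation for string loci}\label{sect:perm}
Consider any flag datum and a monomial matrix $x\in G$. The \textbf{graph of $x$} has the rows and columns as vertices. Each nonzero entry gives an edge between its row and its column, and these edges define an involution $\sigma$ of the vertices. There is also an edge between corresponding vertices of two glued blocks, and these edges define a partial involution $\iota$. The components of the graph are paths and cycles.

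By a \textbf{symmetry} of a component we mean an automorphism preserving the two kinds of edge and the block of each vertex. A symmetry cannot be a reflection, because the two ends of an edge lie in different blocks and the two edges at a vertex are of different kinds. We call $x$ \textbf{primitive} if no cycle has a nontrivial rotational symmetry.

\begin{proposition}\label{prop:perm}
If $x$ is primitive, then $\overline{R\cdot Tx}$ is an $R$-Schubert variety.
\end{proposition}

The proof chooses the orders within blocks so that two components cross as rarely as possible. This imitates the use of geodesics to put curves on a surface in minimal position \cite{FHS}.

\begin{proof}
\emph{Step 1: the orders.} For a vertex $e$, let $\nu(e)\in\{1,\dots,|S|\}$ be the position of its block in the relevant order. For $e$ in a glued block, put $e_1=\sigma e$, and continue with $e_{j+1}=\sigma\iota e_j$ as long as $\iota e_j$ is defined. Fix $0<\epsilon<1/(|S|+1)$ and set
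\[
f_0(e)=\sum_j\epsilon^j\nu(e_j),\qquad f(e)=f_0(e)+f_0(\iota e).
\]
Number the components of the graph. Order each glued block by increasing $f$, breaking ties first by the number of the component and then by the index of the basis vector. These orders are preserved by $\iota$.

Let $\hat B_\ell\times\hat B_r\subseteq P_\ell\times P_r$ consist of the elements whose diagonal entries at glued blocks are upper triangular, and let $\hat B=R\cap(\hat B_\ell\times\hat B_r)$. Let $v$ be the permutation for which $B_\ell vB_r$ is dense in $\hat B_\ell x\hat B_r$. We will show that the action map $\hat B\times Tx\to\hat B_\ell x\hat B_r$ has surjective differential at $(1,x')$ for general $x'\in Tx$. It is then dominant, which gives $\overline{R\cdot Tx}=X_v$.

\emph{Step 2: the differential.} A \textbf{pair} is an ordered pair $\pi$ of distinct rows, or of distinct columns, of one factor. Let $E_\pi$ be the corresponding elementary matrix, acting on the left or right respectively. It carries $x'$ to a nonzero vector in a coordinate line $\Lambda_\pi$ of the space of matrices, and $\Lambda_\pi=\Lambda_{\pi'}$ exactly when $\pi'\in\{\pi,\sigma\pi\}$.

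Call $\pi$ \textbf{positive} if $E_\pi$ lies in the Lie algebra of $\hat B_\ell\times\hat B_r$. The tangent space of $\hat B_\ell x\hat B_r$ at $x'$ is spanned by that of $Tx$ and the lines $\Lambda_\pi$ with $\pi$ positive. Call $\pi$ \textbf{glued} if its members lie in a single glued block. Then $\iota\pi$ is a pair, and it is positive exactly when $\pi$ is. The Lie algebra of $\hat B$ contains $E_\pi$ for positive unglued $\pi$, and $E_\pi+E_{\iota\pi}$ for positive glued $\pi$.

The involutions $\sigma$ and $\iota$ arrange the pairs into paths and cycles. We treat these in turn.

\emph{Step 3: paths.} Write a path as $\pi_0$, $\pi_1=\sigma\pi_0$, \dots, $\pi_n$, with $\pi_{k+1}=\sigma\iota\pi_k$ for $0<k<n$. Only $\pi_0$ and $\pi_n$ are unglued. If $\pi_0,\dots,\pi_k$ are all positive, induction shows that $\Lambda_{\pi_1},\dots,\Lambda_{\pi_{k+1}}$ (as far as defined) lie in the image of the differential. The same holds from the other end. So it suffices to show that each positive $\pi_k$ is joined to an end of the path by positive pairs, that end included.

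Let $\pi_k=(e,e')$ with $0<k<n$. The sequences defining $f(e)$ and $f(e')$ pass through the same blocks until they reach $\pi_0$ or $\pi_n$. Hence
\begin{equation}\label{eq:f}
f(e')-f(e)=\alpha\epsilon^k+\beta\epsilon^{n-k},
\end{equation}
where $\alpha$ depends only on $\pi_0$ and $\beta$ only on $\pi_n$. If the members of $\pi_0$ lie in one unglued block, then $\alpha=0$. Otherwise, by the choice of $\epsilon$, the number $\alpha$ has the sign of the difference of their values of $\nu$. Thus $\pi_0$ is positive if and only if $\alpha\ge0$. Similarly, $\pi_n$ is positive if and only if $\beta\geq0$.

Suppose that $(\alpha,\beta)\neq(0,0)$. If $\alpha,\beta\ge0$, all $\pi_k$ are positive. If $\alpha,\beta\le0$, none with $0<k<n$ is positive. If $\alpha\beta<0$, then \eqref{eq:f} is strictly monotone in $k$, and the positive pairs form an interval containing the positive end.

Suppose that $\alpha=\beta=0$. Then the components of $e$ and $e'$ are paths with the same sequence of blocks. They are distinct, since a path has no nontrivial symmetry. By the rule for ties, either all or none of $\pi_1,\dots,\pi_{n-1}$ are positive, and both ends are positive.

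\emph{Step 4: cycles.} If $(e,e')$ lies on a cycle of pairs, then $e$ and $e'$ lie on cycles of the graph with the same periodic sequence of blocks. Since $x$ is primitive, these two cycles are distinct and have the same length. Also $f(e)=f(e')$. So either all or none of the pairs on the cycle are positive.

Suppose that all are. There are as many elements $E_\pi+E_{\iota\pi}$ as lines $\Lambda_\pi$, so it suffices to prove that the differential is injective on their span. An element $\sum c_\pi E_\pi$ of the kernel satisfies $c_{\iota\pi}=c_\pi$ and, for $\pi=(e,e')$ a pair of rows,
\[
c_\pi\,x'_{e',\sigma e'}=x'_{e,\sigma e}\,c_{\sigma\pi}.
\]
Going once around the cycle multiplies $c_\pi$ by a Laurent monomial in which every entry of $x'$ on the two cycles has exponent $\pm1$. For general $x'$ this monomial is not $1$, so all $c_\pi$ vanish.
\end{proof}

\subsection{Identifying orbit closures}\label{sect:main}

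\begin{theorem}\label{thm:main}
Let $A=KQ/I$ be a string algebra and $\gamma=|Q_1|-|Q_0|+1$. There are vertices $z_1,\dots,z_\gamma$ with the following property. For every $\bd$ there is a flag datum with $\gamma$ glued pairs and a single factor, of dimension
\[
N=\sum_{z\in Q_0}\bd(z)+\sum_{i=1}^\gamma\bd(z_i),
\]
and a closed immersion $\zeta\colon\rep_A(\bd)\to Y$, such that the following hold.
\begin{enumerate}
\item For every $V\in\rep_A(\bd)$ we have $\zeta(\cO_V)=R\cdot\zeta(V)\cap Y$, and $\zeta$ restricts to an isomorphism of schemes $\overline{\cO}_V\to\overline{R\cdot\zeta(V)}\cap Y$.
\item For every string locus $\Omega$ there is a permutation $v$ such that $\zeta$ restricts to an isomorphism of schemes $\Omega\to X_v\cap Y$.
\item If $Q$ is a tree, $\zeta$ identifies every orbit closure with a Kazhdan--Lusztig variety in $\GL_N/P_r$.
\end{enumerate}
\end{theorem}

\begin{proof}
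Start from the elementary datum. As $Q$ is connected, we can merge $|Q_1|-1$ times, in a way independent of $\bd$, to reach a single factor. There remain $\gamma$ glued pairs and $|Q_1|+1=|Q_0|+\gamma$ summands, at least one for each vertex. Let $\zeta$ be the composite of $\zeta_0$ with the inversions and the maps $\mu$. Thus $\zeta(V)$ is a product of block elementary matrices with off-diagonal entries $\pm V_a$, one for each arrow.

By Proposition \ref{prop:orbits} and Lemma \ref{lem:merge}, $\zeta$ is a closed immersion, and $R\cdot\zeta(C)\cap Y=\zeta(C)$ for every $\GL(\bd)$-stable subset $C\subseteq\rep_A(\bd)$. Lemma \ref{lem:slice} then gives an equality of schemes
\begin{equation}\label{eq:closure}
\zeta(\overline C)=\overline{R\cdot\zeta(C)}\cap Y .
\end{equation}
This proves (1).

For (2), recall that diagonalizable matrices are dense in $\GL_m$. So $\Omega$ is the closure of $\GL(\bd)\cdot\mathcal M$, where $\mathcal M$ is obtained from a direct sum of string modules and multiplicity-one band modules by letting the nonzero matrix entries vary in $K^\times$. For $V\in\mathcal M$, each $V_a$ has at most one nonzero entry in each row and column. Apply the identity
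\[
\begin{pmatrix}1&-c^{-1}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\c&1\end{pmatrix}\begin{pmatrix}1&-c^{-1}\\0&1\end{pmatrix}=\begin{pmatrix}0&-c^{-1}\\c&0\end{pmatrix}
\]
to each nonzero entry $c$. It shows that, in the elementary datum, $\zeta_0(V)$ lies in the $R$-orbit of a monomial matrix $x$.

We describe the graph of $x$. In the graph of the identity matrix, each basis vector of $K^{\bd(z)}$ gives a path through the half-arrows at $z$, running outward along the two sides. A nonzero entry of $V_a$ cuts one such path at the tail of $a$ and one at the head of $a$. It joins the two inner ends to each other, and the two outer ends to each other. By \eqref{eq:side}, each path is cut at most once on each side. The outer pieces therefore end at unglued blocks and lie on no cycle, while the inner pieces assemble along the strings and bands of $V$. So the cycles of $x$ correspond to the band summands. A nontrivial symmetry of a cycle would exhibit its band as a proper power. Hence $x$ is primitive.

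The torus $R\cap(T\times T)$ can normalize all entries of an element of $Tx$ except one on each cycle. The remaining entries take all nonzero values as the band parameters vary. Therefore $R\cdot\zeta_0(\mathcal M)=R\cdot Tx$.

Inversion does not change the graph of $x$. A merger sends $Tx$ onto $T'\mu(x)$. It replaces each edge of the removed gluing, together with its two neighbouring edges, by a single edge. The new edges are recognized by their blocks, as they have their row in $S_1$ and their column in $S_2$. So symmetries of cycles lift, and $\mu(x)$ is primitive. By Lemma \ref{lem:merge}(1), in the final datum we again have $R\cdot\zeta(\mathcal M)=R\cdot Tx$ for a primitive $x$. Now (2) follows from \eqref{eq:closure} and Proposition \ref{prop:perm}.

If $Q$ is a tree, there are no bands and nothing is glued, so (3) follows from (2).
\end{proof}

\section{Frobenius splitting of $R$-Schubert varieties}
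In this section $K$ has characteristic $p>0$. We use the following facts from \cite[\S\S1.1--1.3]{BK}.
\begin{itemize}
\item Subschemes compatible with a given Frobenius splitting are reduced, and their unions, intersections and irreducible components are again compatible.
\item Splittings restrict to open sets. They push forward along morphisms $\pi$ with $\pi_*\cO=\cO$, and closures of images of compatible subschemes are compatible.
\item On a smooth variety, maps $F_*\cO\to\cO$ correspond to sections of $\omega^{1-p}$. A splitting divisible by $s^{p-1}$ is compatible with the zero scheme of $s$.
\end{itemize}
He and Thomsen \cite[\S12]{HT} split $R$-Schubert varieties when the identification is between a Levi subgroup on the left and one on the right. The proof below adapts their use of the Steinberg module to arbitrary gluings.

\begin{theorem}\label{thm:split}
For every flag datum, $Y$ has a Frobenius splitting compatible with all $X_v\cap Y$.
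\end{theorem}

\begin{proof}
Let $L\subseteq R$ be the product, over the glued pairs, of the diagonally embedded special linear groups, and let $B_L=L\cap(B_\ell\times B_r)$. In the notation of Proposition \ref{prop:perm} we have $R=L\hat B$ and $X_v=L\cdot\overline{\hat B_\ell v\hat B_r}$. So every $R$-Schubert variety has the form $L\cdot\overline{B_\ell wB_r}$ for some $w$.

Let $M=\prod_c\End(E_c)$, with the action of $\tilde G=\prod_c\SL(E_c)\times\SL(E_c)$. List the rows and columns in the orders defining $B_\ell$ and $B_r$. Let $\delta$ be the product of the determinants of the factors, and let $\Delta$ be the product of all their proper southwest minors. The zero set of $\Delta$ in $G$ is the complement of the open $B_\ell\times B_r$-orbit.

The function $\Delta^{p-1}$ is a highest weight vector whose weight is $p-1$ times the sum of the fundamental weights. The Weyl module of that weight is the irreducible Steinberg module \cite[II.2.13, II.3.18]{Jan}. So the $\tilde G$-module $\mathbf S\subseteq K[M]$ generated by $\Delta^{p-1}$ is irreducible. The special linear groups of all the glued blocks form a subgroup $L\times L$ of $\tilde G$. For the same reason, $\Delta^{p-1}$ generates $\St_L\boxtimes\St_L$ under this subgroup.

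For $f,f'\in\mathbf S$, the polynomial $ff'\delta^{p-1}$ is homogeneous of degree $(p-1)\dim M$. Let $\langle f,f'\rangle$ be its coefficient at the product of the $(p-1)$st powers of all the coordinates. This pairing is $\tilde G$-invariant, since it is computed in the one-dimensional top degree of $K[M]$ modulo $p$th powers of the coordinates. It is also nonzero. Indeed, let $\Delta'$ be the product of the proper northeast minors, a translate of $\pm\Delta$. For a diagonal term order, the leading monomial of $\Delta\Delta'\delta$ is the product of all the coordinates. As $\mathbf S$ is irreducible, the pairing is nondegenerate.

Let $Z=L/B_L\times M$. The weight of $\Delta$ under $B_L$ is the sum of the positive roots of $L$. So $s(l,m)=\Delta(l^{-1}\cdot m)$ is a section of $\omega_Z^{-1}$. Write
\[
s^{p-1}=\sum_i\alpha_i\otimes f_i,\qquad \alpha_i\in H^0(L/B_L,\omega^{1-p}),\quad f_i\in\mathbf S .
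\]
For $\alpha\in H^0(L/B_L,\omega^{1-p})$, viewed as a map $F_*\cO\to\cO$, put $\varepsilon(\alpha)=\alpha(1)^p\in K$. This is linear in $\alpha$. We claim that $\Theta=\sum_i\varepsilon(\alpha_i)f_i$ is nonzero.

For $\xi\in\mathbf S^*$, the number $\xi(\Theta)$ is the value of $\varepsilon$ on the section $l\mapsto\xi(l\cdot\Delta^{p-1})$. Choose $\xi$ to extend a pure tensor in the dual of $\St_L\boxtimes\St_L$. In this way we obtain every product of two sections of the line bundle on $L/B_L$ whose space of sections is $\St_L$. Some such product splits $L/B_L$ \cite[\S2.3]{BK}, which proves the claim.

Choose $f'\in\mathbf S$ with $\langle\Theta,f'\rangle=1$, and put $\tau=s^{p-1}\delta^{p-1}f'\in H^0(Z,\omega_Z^{1-p})$. Then
\[
\tau(1)^p=\sum_i\varepsilon(\alpha_i)\langle f_i,f'\rangle=1 .
\]
So $\tau$ is a splitting of $Z$ compatible with the zero scheme of $s$.

In the open set $L/B_L\times G\cong L\times^{B_L}G$, consider the subvarieties $Z_w=L\times^{B_L}\overline{B_\ell wB_r}$. Those of codimension one are the components of the zero set of $s$. Each $Z_w$ of higher codimension is a component of the intersection of two larger ones, because a Bruhat interval of length two has two middle elements. By induction, all $Z_w$ are compatible. Pushing forward to $G$ gives a splitting $\varphi$ compatible with all $L\cdot\overline{B_\ell wB_r}$, hence with all $X_v$.

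Finally, restrict $\varphi$ to the open set $\Gamma\times Y$ of Lemma \ref{lem:slice}, where $X_v$ becomes $\Gamma\times(X_v\cap Y)$. Send $f\in K[Y]$ to the restriction of $\varphi(1\otimes f)$ to the fibre over the base point of $\Gamma$. This is a splitting of $Y$ preserving the ideal of each $X_v\cap Y$. (This last step is taken from \cite[\S6]{KR}, where it is credited to K.~Smith.)
\end{proof}

\section{Consequences for the geometry of orbit closures}

\begin{corollary}\label{cor:split}
Let $A$ be a string algebra. In positive characteristic, $\rep_A(\bd)$ has a Frobenius splitting compatible with all string loci. In every characteristic, unions of string loci are weakly normal and their scheme-theoretic intersections are reduced. In characteristic $0$ such unions are Du Bois.
\end{corollary}

\begin{proof}
The variety $\rep_A(\bd)$ is a finite union of string loci, so the first statement follows from Theorems \ref{thm:main} and \ref{thm:split}. Split schemes are reduced and weakly normal \cite[\S1.2]{BK}.

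A string locus is the closure of the image of a morphism $\GL(\bd)\times\mathbb G_m^k\to\rep_Q(\bd)$ defined over $\mathbb Z$. Its formation therefore commutes with reduction modulo all large primes. Reducedness of intersections passes to characteristic $0$ by \cite[\S1.6]{BK}. A variety whose reductions are split is Du Bois, and hence weakly normal, by \cite{Sch}.
\end{proof}

In particular, a string locus is normal if and only if it is unibranch. We next show that, without oriented cycles, passing to the reduced structure in Section \ref{sect:rep} was unnecessary.

\begin{proposition}
Let $A=KQ/I$ be a string algebra such that $Q$ has no oriented cycles. Then the entries of the matrices $V_\rho$, for paths $\rho\in I$, generate a radical ideal of $K[\rep_Q(\bd)]$.
\end{proposition}

\begin{proof}
By \cite[\S1.6]{BK} we may assume that the characteristic is positive. Let $J_\rho$ be the ideal generated by the entries of $V_\rho$.

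First, each $J_\rho$ is radical (compare \cite{LM}). Take the flag datum with one factor, whose summands are the spaces along $\rho$, with both orders following $\rho$ and nothing glued. The entries of $g$ below the block subdiagonal generate an $R$-stable prime ideal of $K[G]$. So do the entries of the southwest corner block of $g^{-1}$. Both ideals define $R$-Schubert varieties. By Lemma \ref{lem:slice} and Theorem \ref{thm:split}, together they generate a radical ideal of $K[Y]$. Modulo the first ideal, $g\in Y$ is block bidiagonal, with the matrices of the arrows of $\rho$ on the subdiagonal, and the corner block of $g^{-1}$ is $\pm V_\rho$. This proves the assertion.

Let $J_0$ be the sum of the ideals $J_{ba}$ for the paths $ba$ in \eqref{eq:side}. Second, we show that $J_0$ and each $J_0+J_\rho$ are radical. We may assume that consecutive arrows of $\rho$ meet on opposite sides, since otherwise $J_\rho\subseteq J_0$. Form the elementary datum, ordering the sides so that the half-arrows of $\rho$ at its interior vertices come first. Let $c(g)$ denote the lower left block of $g$. The element \eqref{eq:pq} acts by
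\[
c(g_a)\mapsto y_a\,c(g_a)\,x_a^{-1},\qquad c(g_a^{-1})\mapsto y'_a\,c(g_a^{-1})\,(x'_a)^{-1},
\]
and on $Y$ these two matrices are $V_a$ and $-V_a$. So $V_\rho$, and each $V_{ba}$ from \eqref{eq:side}, is up to sign the restriction to $Y$ of a product $c_k\cdots c_1$ of such matrices, in which the target block of $c_i$ is glued to the source block of $c_{i+1}$.

This product vanishes if and only if there are subspaces $F_i$ with $c_iF_{i-1}\subseteq F_i$, where $F_0$ is the whole space and $F_k=0$. Requiring each $F_i$ to be spanned by an initial segment of the basis defines a closed $B_\ell\times B_r$-stable set. Its $R$-saturation is the zero set of the product, which is therefore a union of $R$-Schubert varieties. By Theorem \ref{thm:split}, the radical ideals $J_\rho$ and $J_{ba}$ are compatible with one splitting, so their sums are radical.

Finally, the relations \eqref{eq:side} alone define a string algebra $A_0$. Each $J_0+J_\rho$ is the ideal of a rank locus in $\rep_{A_0}(\bd)$. By Corollary \ref{cor:split}, the sum of these ideals over all $\rho\in I$ is radical.
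\end{proof}

We finish with the converse.

\begin{theorem}\label{thm:converse}
Let $A$ be a monomial algebra in positive characteristic. The following are equivalent.
\begin{enumerate}
\item $A$ is a string algebra.
\item For every $\bd$ there is a flag datum and a closed immersion $\rep_A(\bd)\to Y$ which identifies $\rep_A(\bd)$, and each rank locus, with a union of varieties $X_v\cap Y$.
\item Every $\rep_A(\bd)$ has a Frobenius splitting compatible with all rank loci.
\end{enumerate}
If $A$ is finite-dimensional, then every $\rep_A(\bd)$ has a splitting compatible with all orbit closures if and only if $A$ is a representation-finite string algebra.
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} gives (1)$\Rightarrow$(2), and Theorem \ref{thm:split} gives (2)$\Rightarrow$(3).

Suppose that (1) fails. After passing to the opposite algebra if necessary, there are distinct arrows $a_1,a_2$ starting at a vertex $z$ such that one of the following holds:
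\begin{itemize}
\item[(i)] a third arrow $a_3$ starts at $z$;
\item[(ii)] some arrow $c\neq a_2$ ends at $z$ and has $a_1c,a_2c\notin I$.
\end{itemize}
We define modules $V(t_1,t_2)$. Take basis vectors $e,e'$ at $z$ and a further basis vector $f_i$ at $ha_i$, with $a_ie=f_i$ and $a_ie'=t_if_i$ for $i=1,2$. In case (i), add a vector $f_3=a_3e$. In case (ii), add a vector $e''$ with $ce''=e'$. All other actions of arrows on basis vectors are zero. The only paths of length at least two which can act nontrivially are the $a_ic$ in case (ii), so these are $A$-modules.

Let $r$ be the rank of $a_1$ on $V(0,0)$. For $i=1,2$ define rank loci
\[
C_i=\left\{\rank\begin{pmatrix}V_{a_i}\\V_{a_3}\end{pmatrix}\le1\right\}\ \text{ in case (i)},\qquad C_i=\{V_{a_i}V_c=0\}\ \text{ in case (ii)},
\]
and in both cases put
\[
C_3=\left\{\rank\begin{pmatrix}V_{a_1}\\V_{a_2}\end{pmatrix}\le r\right\}.
\]
Then $C_1,C_2,C_3$ contain the lines $t_1=0$, $t_2=0$ and $t_1=t_2$, respectively.

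Near $V(0,0)$ we have $\rank V_{a_1}\ge r$, so points of $C_3$ satisfy $\ker V_{a_1}\subseteq\ker V_{a_2}$. Hence, near that point, $(C_1\cup C_2)\cap C_3\subseteq C_2$ as sets. One of the minors or entries defining $C_2$, say $F$, restricts to $\pm t_2$. If (3) holds, the intersection $(C_1\cup C_2)\cap C_3$ is reduced. So locally $F=F'+F''$, where $F'$ vanishes on $C_1\cup C_2$ and $F''$ vanishes on $C_3$. Restricting to our plane gives $t_2\in(t_1t_2,\,t_1-t_2)$ in the local ring at the origin, which is false. Thus (3)$\Rightarrow$(1).

For the last statement, a representation-finite string algebra has no bands, so all its orbit closures are string loci and Corollary \ref{cor:split} applies. Conversely, suppose that all orbit closures are compatible with a splitting. The ideal of a rank locus is an intersection of ideals of orbit closures, so (3) holds and $A$ is a string algebra. A splitting has only finitely many compatible subvarieties \cite{KM}, so each $\rep_A(\bd)$ has finitely many orbits. Hence $A$ has no bands, and is representation-finite \cite{BR}.
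\end{proof}

\begin{remark}\label{rmk:open}
Theorem \ref{thm:converse} is a classification among monomial algebras only. Every special biserial algebra is a quotient of a string algebra, so Theorem \ref{thm:main}(1) describes all of its orbit closures. However, a commutativity relation fixes the parameter of a band, and the orbit closures of modules with such a band summand are not covered by Theorem \ref{thm:split}. We have not decided whether all orbit closures of a representation-finite special biserial algebra are simultaneously compatibly split. Nor do we prove that the normalization of a string locus is Cohen--Macaulay.
\end{remark}

\end{document}
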